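\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\ag}[1]{\langle #1\rangle}
\newcommand{\unif}{\mathrm{unif}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Approximate Correctors in Almost-Periodic Homogenization:\\
Optimal Integrability of the Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider elliptic systems with bounded measurable coefficients, almost-periodic in Weyl's sense. We bound the approximate correctors $\chi_T$ by $1+\int_1^T\rho(t)\,dt$. The modulus of almost periodicity $\rho$ is measured in $L^s$ at large scale, for any $s>1$, and in $L^p$ at unit scale, where $1/p+2/q=1$ and $q$ is a local Meyers exponent. This removes the losses in a theorem of Shen and Zhuge and replaces their modulus by one that can be smaller by a power. For symmetric planar equations with $K^{-1}\le A\le K$, the estimate holds for all such coefficients if and only if $s>1$ and $p>K$. The endpoint $s=1$ is allowed when $\rho^\alpha$ satisfies the Dini condition for some $\alpha<1$, and it can fail when $\rho$ itself satisfies the Dini condition. A convergence rate in $L^2$ follows, with no condition on the decay of $\rho$ when $s>1$.
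\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns approximate correctors and convergence rates for the operators
\[
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\]
acting on $\R^m$-valued functions in $\R^d$, $d\ge2$. The coefficient matrix is real and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
\mu|\xi|^2\le A(y)\xi\cdot\xi,\qquad |A(y)\xi|\le\mu^{-1}|\xi|
\qquad\text{for a.e. }y\in\R^d\text{ and all }\xi\in\R^{m\times d}.
\end{equation}
We take $A$ in the Weyl class $APW^2(\R^d)$ of almost-periodic (a.p.) functions. This is the closure of the trigonometric polynomials under $\|g\|_{W^2}=\limsup_{R\to\infty}\|g\|_{S^2_R}$, where
\[
\|g\|_{S^p_R}=\sup_{x\in\R^d}\Big(\fint_{B(x,R)}|g|^p\Big)^{1/p}.
\]

By the work of Kozlov \cite{Ko} and of Papanicolaou and Varadhan \cite{PV}, $\cL_\e$ homogenizes to an operator $\cL_0=-\dv(\widehat A\nabla)$ with constant coefficients. The rate is governed by the approximate correctors $\chi_T$ and the dual approximate correctors $\phi_T$. They solve
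\begin{equation}\label{corr}
-\dv(A\nabla\chi_T)+T^{-2}\chi_T=\dv(Ae),\qquad
-\Delta\phi_T+T^{-2}\phi_T=b_T-\ag{b_T}
\end{equation}
in $\R^d$, where $b_T=A(e+\nabla\chi_T)-\widehat Ae$ and $\ag{\cdot}$ is the mean value. Here $e$ runs over the standard basis of $\R^{m\times d}$. We suppress it, and norms of correctors include a maximum over $e$.

For coefficients that are a.p.\ in Bohr's sense, Shen \cite{Sh} estimated $\chi_T$ by a modulus built from the differences $\Delta_{yz}A=A(\cdot+y)-A(\cdot+z)$, measured in $L^\infty$. Armstrong and Shen \cite{AS} deduced uniform Lipschitz estimates. Armstrong, Gloria and Kuusi \cite{AGK} introduced iterated differences and obtained bounded correctors. Shen and Zhuge \cite[Theorem 1.1]{SZ} then proved, for every $A\in APW^2(\R^d)$, $k\ge1$ and $\sigma\in(0,1)$, that $\|\nabla\chi_T\|_{S^2_1}\le C_\sigma T^\sigma$ and
\begin{equation}\label{SZ}
\|\chi_T\|_{S^2_1}\le C_\sigma\int_1^T\inf_{1\le L\le t}
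\Big\{\rho_k(L,t)+\exp\Big(-\frac{ct^2}{L^2}\Big)\Big\}\Big(\frac Tt\Big)^\sigma dt .
\end{equation}
Their modulus $\rho_k(L,R)$ measures differences of $A$ of order at most $k$ in $S_R^{p_*}$, where
\begin{equation}\label{pstar}
p_*=2k\,\frac{\bar q}{\bar q-2}
\end{equation}
and $\bar q>2$ is the exponent in Meyers' estimate. This framework was applied to boundary regularity in \cite{Zh} and extended to higher-order systems in \cite{XN}. For H\"older continuous quasiperiodic coefficients, Niu, Wang, Xu and Zhuge \cite{NWXZ} recently proved Lipschitz estimates for arbitrary frequencies, together with optimal growth rates for the correctors. Their analysis takes place on a finite-dimensional torus and uses the regularity of the coefficients there.

Our main question is in which norm the differences of $A$ need to be small. In the Weyl class these differences may be of size one on a set of small density $\theta$. Their $S^{p_*}_R$ norm is then $\theta^{1/p_*}$, so the exponent determines the power of $T$ in \eqref{SZ}. To answer the question we separate the unit scale from the large scale. For $R\ge1$ put
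\[
M_pg(x)=\Big(\fint_{B(x,1)}|g|^p\Big)^{1/p},\qquad \|g\|_{S_R^{s,p}}=\|M_pg\|_{S_R^s},
\]
with the usual change if an exponent is infinite. Let $P=\{1,\dots,k\}$. Given points $y_i,z_i\in\R^d$ and $Q\subset P$, let $\Delta_Q=\prod_{i\in Q}\Delta_{y_iz_i}$ and
\[
\cN_Q^{s,p}(R)=\sum\ \prod_{i=1}^\ell\|\Delta_{Q_i}A\|_{S_R^{ks/|Q_i|,\;kp/|Q_i|}},
\qquad \cN^{s,p}_\emptyset(R)=1,
\]
where the sum is over the partitions of $Q$ into nonempty sets $Q_1,\dots,Q_\ell$. Define
\begin{equation}\label{rho}
\rho_k^{s,p}(t)=\sup_{y_1}\inf_{|z_1|\le t}\cdots\sup_{y_k}\inf_{|z_k|\le t}\cN_P^{s,p}(t),
\qquad
\Theta_k^{s,p}(T)=1+\int_1^T\rho_k^{s,p}(t)\,dt .
\end{equation}
For instance, $\rho_1^{s,p}(t)=\sup_y\inf_{|z|\le t}\|\Delta_{yz}A\|_{S_t^{s,p}}$.

We call $q\in(2,\infty)$ \emph{admissible} for $A$ if there is a constant $C$ such that
\begin{equation}\label{adm}
\|\nabla u\|_{L^q(B(x,1))}\le C\Big\{\big\||\nabla u|+\lambda|u|\big\|_{L^2(B(x,2))}
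+\big\||f|+|F|\big\|_{L^q(B(x,2))}\Big\}
\end{equation}
whenever $x\in\R^d$, $0\le\lambda\le1$, and $u\in H^1(B(x,2))$ solves $-\dv(A\nabla u)+\lambda u=F+\dv f$, or the same system with the adjoint matrix $A^*$. This is a property at unit scale only. The Meyers exponent $\bar q=\bar q(d,m,\mu)$ is admissible for every $A$. All $q\in(2,\infty)$ are admissible if $A$ is uniformly continuous.

Let $\psi$ be the limit of $\nabla\chi_T$ in the Besicovitch space $B^2$, whose norm is $\ag{|g|^2}^{1/2}$, and set
\[
X_q(T)=\|\chi_T\|_{S_1^q}+T^{-1}\|\phi_T\|_{S_1^q}+\|\nabla\phi_T\|_{S_1^q}+T\|\nabla\chi_T-\psi\|_{B^2}.
\]
Our main result is as follows.

\begin{thm}\label{T1}
Let $A\in APW^2(\R^d)$ satisfy \eqref{ell}. Let $q$ be admissible, $p=q/(q-2)$, $1<s<\infty$ and $k\ge1$. Then for all $T\ge1$,
\begin{align}
X_q(T)&\le C\Big\{1+\int_1^T\rho_k^{s,p}(t)\,dt\Big\},\label{main}\\
\|\nabla\chi_T\|_{S_1^2}&\le C\exp\Big(C\int_1^T\rho_k^{s,p}(t)\,\frac{dt}t\Big),\label{grad}
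\end{align}
where $C$ depends only on $A$, $q$, $s$ and $k$.
\end{thm}

For $q=\bar q$ and $s\le 2p$, all exponents in \eqref{rho} are at most $p_*$, and so $\rho_k^{s,p}(t)\le C\inf_{L\le t}\rho_k(L,t)$. Thus \eqref{SZ} holds with $\sigma=0$, and the exponential term can be replaced by an additive constant outside the integral. The larger gain is in the exponents. The difference of order $k$ is now measured with exponent $p_*/(2k)$ at unit scale, and with any exponent above $1$ at large scale. If $A$ takes two values and $k=1$, the choice $s=p$ already gives $\rho_1^{p,p}(t)\le C\rho_1(t,t)^2$. Estimate \eqref{grad} implies the bound $C_\sigma T^\sigma$, since $\rho_k^{s,p}(t)\to0$.

The next theorem reaches the $L^1$ modulus under a weak decay condition.

\begin{thm}\label{T2}
Let $A\in APW^2(\R^d)$ satisfy \eqref{ell}, and let $k\ge1$. Suppose either that $p=q/(q-2)$ with $q$ admissible, or that $p=1$ and $A$ is uniformly H\"older continuous. If
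\begin{equation}\label{dini}
\int_1^\infty\big[\rho_k^{1,p}(t)\big]^\alpha\,\frac{dt}t<\infty\qquad\text{for some }\alpha\in(0,1),
\end{equation}
then the approximate correctors of $A$ and $A^*$ satisfy
\begin{equation}\label{lip}
\sup_{T\ge1}\big\{\|\nabla\chi_T\|_{S_1^2}+\|\nabla\chi_T^*\|_{S_1^2}\big\}<\infty .
\end{equation}
Whenever \eqref{lip} holds, $X_2(T)\le C\,\Theta_k^{1,p}(T)$ for all $T\ge1$.
\end{thm}

The rate in \cite[Theorem 1.4]{SZ} contains the term $\|\nabla\chi_T-\psi\|_{B^2}$. In \cite{SZ,Zh} this term is estimated by a sum over all scales above $T$, which may diverge. As it is part of $X_q(T)$, we obtain a rate in terms of the modulus alone.

\begin{thm}\label{T3}
Assume the hypotheses of Theorem \ref{T1}, or let $s=1$ and assume that $A$ and $p$ are as in Theorem \ref{T2} and that \eqref{lip} holds. Let $\Omega$ be a bounded $C^{1,1}$ domain and $0<\e<1$. If $u_0\in H^2(\Omega;\R^m)$, $u_\e-u_0\in H_0^1(\Omega;\R^m)$ and $\cL_\e u_\e=\cL_0u_0$ in $\Omega$, then
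\begin{equation}\label{rate}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\,\e\,\Theta_k^{s,p}(1/\e)\,\|u_0\|_{H^2(\Omega)}.
\end{equation}
In particular, if $A$ and $p$ are as in Theorem \ref{T2} and $\int_1^\infty\rho_k^{1,p}(t)\,dt<\infty$, then the rate is $O(\e)$. In that case $\dv(A(e+\nabla\chi))=0$ has a solution with $\chi,\nabla\chi\in APW^2(\R^d)$.
\end{thm}

We also show that the relation between $p$ and $q$, the restrictions $s>1$ and $\alpha<1$, and the integral in \eqref{main} cannot be improved.

\begin{thm}\label{T4}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] Let $1\le s<\infty$, $2<q<\infty$ and $p=q/(q-2)$. Let $A_0=A_0^*$ be elliptic and $\Z^d$-periodic, with a periodic corrector whose gradient is not in $L^q_{\rm loc}$. Then there are $A\in APW^2(\R^d)$, with $\|A-A_0\|_\infty$ arbitrarily small, such that
\begin{equation}\label{fail}
\sup_{T\ge1}\frac{\|\chi_T\|_{S_1^2}}{\Theta_k^{s,p}(T)}=\infty .
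\end{equation}
\item[(ii)] Let $d=2$, $m=1$ and $K>1$. There is a symmetric $A\in APW^2(\R^2)$ with $K^{-1}\le A\le K$ and $\int_1^\infty\rho_k^{1,\infty}(t)\,dt/t<\infty$, for which $\sup_T\|\nabla\chi_T\|_{S_1^2}=\infty$ and \eqref{fail} holds with $s=1$, $p=\infty$.
\item[(iii)] Let $m=1$, and let $\omega:[1,\infty)\to(0,1/2]$ be nonincreasing with limit $0$. There is an elliptic $A\in APW^2(\R^d)$ such that $\rho_k^{\infty,\infty}\le C\omega$ and $1+\|\chi_T\|_{S_1^2}\ge c\int_1^T\omega(t)\,dt$ for all $T\ge1$.
\end{enumerate}
\end{thm}

Part (ii) contrasts with the local theory, where a Dini condition on the $L^1$ mean oscillation of the coefficients does give bounded gradients \cite{DK}.

We do not determine the best admissible exponent for general $d$ and $m$. In the plane it is known from \cite{AIS}, and we get the exact range.

\begin{cor}\label{C5}
Let $d=2$, $m=1$, $K>1$, $k\ge1$ and $1\le s,p<\infty$. The estimate $\|\chi_T\|_{S_1^2}\le C_A\,\Theta_k^{s,p}(T)$, $T\ge1$, holds for every symmetric $A\in APW^2(\R^2)$ with $K^{-1}\le A\le K$ if and only if $s>1$ and $p>K$.
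\end{cor}

The paper is organized as follows. Section 2 lists what we use from \cite{SZ} and gives a band-limited version of the ergodic inequality of \cite{AGK}. Section 3 contains two auxiliary large-scale estimates. Calder\'on--Zygmund estimates of this type are known for periodic, random and quasiperiodic coefficients \cite{AL,AD,NZ}, and the principle that summable homogenization errors give Lipschitz bounds comes from \cite{ASm,AS}. We derive the versions we need from a bound on $(A-\widehat A)\nabla u$, a quantity that is central in stochastic homogenization \cite{AKM,DGO}.

In Section 4 we reduce $X_q(T)$ to averages of $\chi_t$ and $b_t$ at scales comparable to $t$, for dyadic $t\le T$. Matching the two scales is what removes the factor $(T/t)^\sigma$. The reduction uses Richardson extrapolation in $T$, as in \cite{GNO1}, and an absorption argument in the spirit of \cite{GNO2}. In Section 5 we estimate these averages with the difference calculus of \cite{AGK,SZ}. Averages only require $L^1$ control of the differences of $\nabla\chi_t$. We can therefore let the local exponent run from $q$ down to its conjugate $q'$, and the large-scale exponent from nearly $\infty$ to nearly $1$. This accounts for the conditions $1/p=1/q'-1/q$ and $s>1$. Theorem \ref{T3} is proved in Section 6, and Theorem \ref{T4} and Corollary \ref{C5} in Section 7.

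Constants may depend on $A$, $\Omega$, $k$ and the exponents unless we say otherwise. They do not depend on $\e$, $t$, $T$ or the points $y_i,z_i$, and they are the same for all translates of $A$.

\section{Almost-periodic homogenization and the modulus}

In Sections 2--6, $A\in APW^2(\R^d)$ satisfies \eqref{ell}. We write $\cL=\cL_1$ and $L^p_\unif=\{g:\|g\|_{S_1^p}<\infty\}$, and we mark objects associated with $A^*$ by a star. Let $\delta_q(T)=T^{-1}X_q(T)$.

We use the following facts from \cite{SZ}, numbered as in its arXiv version. For $t\ge1$ and $f,F\in L^2_\unif$, the system
\begin{equation}\label{res}
\cL u+t^{-2}u=F+\dv f\quad\text{in }\R^d
\end{equation}
has exactly one solution with $u,\nabla u\in L^2_\unif$, and
\begin{equation}\label{energy}
\|\nabla u\|_{S_t^2}+t^{-1}\|u\|_{S_t^2}\le C(d,m,\mu)\big\{\|f\|_{S_t^2}+t\|F\|_{S_t^2}\big\}
\end{equation}
\cite[Lemma 3.1]{SZ}. The solutions in \eqref{corr} are understood in this sense. Let $V^2_{\rm pot}$ be the closure in $B^2$ of the gradients of trigonometric polynomials. By \cite[Sections 2 and 3]{SZ}, $\chi_T$ and $\nabla\chi_T$ belong to $APW^2$, both $\nabla\chi_T$ and $\psi$ belong to $V^2_{\rm pot}$, and $A(e+\psi)$ is orthogonal to $V^2_{\rm pot}$. The matrix $\widehat A$, given by $\widehat Ae=\ag{A(e+\psi)}$, is elliptic, and $\widehat{A^*}=(\widehat A)^*$. Theorems 1.1 and 9.5 of \cite{SZ}, with the convergence $\nabla\chi_T\to\psi$, give
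\begin{equation}\label{qual}
\sup_{T\ge1}\delta_2(T)<\infty,\qquad \lim_{T\to\infty}\delta_2(T)=0 .
\end{equation}
Finally, for $\Omega$, $u_\e$ and $u_0$ as in Theorem \ref{T3}, \cite[Theorem 10.6]{SZ} states that
\begin{equation}\label{SZrate}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\big\{\e+\delta_2(1/\e)+\delta_2^*(1/\e)\big\}\|u_0\|_{H^2(\Omega)}.
\end{equation}

The norms $S_R^{s,p}$ are translation invariant, increase with $s$ and $p$, and satisfy H\"older's inequality in each exponent. Also $\|g\|_{S_R^{p,p}}\simeq\|g\|_{S_R^p}$, and
\begin{equation}\label{scales}
c\|g\|_{S_{R'}^{s,p}}\le\|g\|_{S_R^{s,p}}\le(R'/R)^{d/s}\|g\|_{S_{R'}^{s,p}}\qquad(1\le R\le R').
\end{equation}
The function $\rho_k^{s,p}$ is bounded and is the same for $A$ and $A^*$. It is measurable, because the expression in \eqref{rho} is monotone in the bound on $|z_i|$ and continuous in the radius of the norms. For $a\ge1$ and $t'\ge t\ge1$,
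\begin{equation}\label{prop}
\rho_k^{s,p}(t')\le C\rho_k^{s,p}(t),\qquad
\cN_P^{as,ap}(t)\le C\big[\cN_P^{s,p}(t)\big]^{1/a},\qquad
\rho_k^{s,p}(t)\le C\rho_1^{s,p}(t).
\end{equation}
The first inequality follows from \eqref{scales}, and the second from
\[
\|g\|_{S_t^{as,ap}}\le\|g\|_\infty^{1-1/a}\|g\|_{S_t^{s,p}}^{1/a}.
\]
For the third, let $\eta>\rho_1^{s,p}(t)$ and choose each $z_i$ with $\|\Delta_{y_iz_i}A\|_{S_t^{s,p}}\le\eta$. By the last display, the factor in $\cN_P^{s,p}(t)$ that belongs to a block $Q$ is at most $C\eta^{|Q|/k}$.

Fix a real even Schwartz function $\zeta$ whose Fourier transform equals $1$ on $B(0,1/2)$ and is supported in $B(0,1)$. Set
\[
\zeta_R=R^{-d}\zeta(\cdot/R),\qquad \Pi_Rg=\zeta_R*g,\qquad W_R(x)=R^{-d}(1+|x|/R)^{-d-1}.
\]
Then $\Pi_R\Pi_{R'}=\Pi_R$ if $R\ge2R'$, and $|\zeta_R|+R|\nabla\zeta_R|\le CW_R$. Moreover,
\begin{equation}\label{moll}
\big\|W_R*|g|\big\|_\infty\le C\|g\|_{S_R^1},\qquad \|g-\Pi_Rg\|\le CR\|\nabla g\|.
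\end{equation}
By Minkowski's inequality, the second bound holds in each of the translation invariant norms that we use. Given $T\ge1$, we always write
\[
t_j=2^{j-n}T\quad(j\in\Z),\qquad\text{where $n\ge0$ is chosen so that }1\le t_0<2 .
\]
Let $\osc g=\sup_{x,y}|g(x)-g(y)|$. If the averages of $g$ over $B(0,R)$ tend to zero as $R\to\infty$, then $\|g\|_\infty\le\osc g$. The next lemma is a variant of \cite[Proposition 2.1]{AGK}. For band-limited functions there is no remainder term.

\begin{lem}\label{erg}
There is $c_0=c_0(d)\in(0,1)$ such that, if $g$ is bounded and $g=\Pi_{R/2}g$, then
\[
\osc g\le4^k\sup_{y_1}\inf_{|z_1|\le c_0R}\cdots\sup_{y_k}\inf_{|z_k|\le c_0R}\|\Delta_Pg\|_\infty .
\]
\end{lem}

\begin{proof}
We have $\|\nabla g\|_\infty\le CR^{-1}\osc g$. If $c_0$ is small and $|z|\le c_0R$, it follows that
\[
|g(y)-g(0)|\le\|\Delta_{yz}g\|_\infty+\tfrac14\osc g .
\]
Since $\osc g\le2\sup_y|g(y)-g(0)|$, this proves the case $k=1$. The function $\Delta_{yz}g$ satisfies the same hypothesis and has mean zero. Hence $\|\Delta_{yz}g\|_\infty\le\osc\Delta_{yz}g$, and we may iterate.
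\end{proof}

\section{Calder\'on--Zygmund and Lipschitz estimates at large scale}

In this section we prove two regularity estimates in the whole space. Suppose that
\begin{equation}\label{gen}
\cL u=H+\dv f\quad\text{in }\R^d,\qquad \nabla u,\,H,\,f\in L^2_\unif .
\end{equation}
Then $u$ also solves a system with constant coefficients,
\begin{equation}\label{D}
\cL_0u=H+\dv D,\qquad\text{where }D=(A-\widehat A)\nabla u+f .
\end{equation}
We first estimate the averages of $D$. Let $h_R^*=\dv\phi_R^*$ and
\[
E_R=R^{-1}|\chi_R^*|+|\ag{b_R^*}|+R^{-2}|\phi_R^*|+R^{-1}|\nabla\phi_R^*|+|\nabla h_R^*| .
\]
Since $\dv b_R^*=R^{-2}\chi_R^*$, we have $(-\Delta+R^{-2})h_R^*=R^{-2}\chi_R^*$. The kernel of $\nabla(-\Delta+R^{-2})^{-1}$ has $L^1$ norm $CR$, and $|\ag{b_R^*}|\le C\|\nabla\chi_R^*-\psi^*\|_{B^2}$. Therefore
\begin{equation}\label{E}
\|E_R\|_{S_1^q}\le C\delta_q^*(R)\qquad(q\ge2,\ R\ge1).
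\end{equation}

\begin{lem}\label{flux}
If \eqref{gen} holds and $R\ge1$, then, with $C=C(d,m,\mu)$,
\[
|\Pi_RD|\le C\,W_R*\Big\{(1+|\nabla\chi_R^*|)\,|f|+E_R\big(|\nabla u|+|f|+R|H|\big)\Big\}.
\]
\end{lem}

\begin{proof}
Let $\varphi=\zeta_R(x-\cdot)$. We have $e\cdot(A-\widehat A)\nabla u=b_R^*\cdot\nabla u-\nabla\chi_R^*\cdot A\nabla u$. Testing \eqref{gen} with $\varphi\chi_R^*$ gives
\[
\int\varphi\,e\cdot D=\int\varphi\,b_R^*\cdot\nabla u+\int\varphi f\cdot(e+\nabla\chi_R^*)
+\int(A\nabla u+f)\cdot(\chi_R^*\otimes\nabla\varphi)-\int\varphi H\cdot\chi_R^* .
\]
The last three terms obey the stated bound. For the first we write, as in \cite[Lemma 10.3]{SZ},
\[
b_{R,i}^*=\ag{b_{R,i}^*}+R^{-2}\phi_{R,i}^*-\partial_ih_R^*-\sum_l\partial_l\sigma_{li},
\qquad\sigma_{li}=\partial_l\phi_{R,i}^*-\partial_i\phi_{R,l}^* .
\]
As $\sigma$ is skew-symmetric, its contribution equals $\sum_{i,l}\int\partial_l\varphi\,\sigma_{li}\cdot\partial_iu$. Hence the first term is at most $C\int(|\varphi|+R|\nabla\varphi|)E_R|\nabla u|$.
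\end{proof}

For a fixed $r\in(1,\infty]$, let $[g]_R$ denote the $L^r(\R^d)$ norm of $x\mapsto(\fint_{B(x,R)}|g|^2)^{1/2}$. By a covering argument, $[g]_R\simeq[g]_{R'}$ with constants depending only on $d$ and $R'/R$. Since $\sup_{B(x,R)}|\Pi_Rg|\le C\,W_R*|\Pi_Rg|(x)$, we also have
\begin{equation}\label{bern}
[\Pi_Rg]_R\le C\|\Pi_Rg\|_{L^r}.
\end{equation}

\begin{lem}\label{cacc}
If \eqref{gen} holds and $[\nabla u]_R<\infty$, then, with $C=C(d,m,\mu)$,
\[
[\nabla u]_R\le C\big\{\|\Pi_R\nabla u\|_{L^r}+[f]_R+R[H]_R\big\}.
\]
\end{lem}

\begin{proof}
Use Caccioppoli's inequality on balls of radius $R'\ge R$, and Poincar\'e's inequality for $\Pi_Ru$. This gives
\[
[\nabla u]_{R'}\le C\Big\{\frac1{R'}[u-\Pi_Ru]_{R'}+[\Pi_R\nabla u]_{R'}+[f]_{R'}+R'[H]_{R'}\Big\}.
\]
By \eqref{moll}, the first term on the right is at most $C(R/R')[\nabla u]_{R'}$. We absorb it by fixing $R'/R$ large, and then apply \eqref{bern}.
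\end{proof}

\begin{thm}\label{CZ}
Let $q$ be admissible, $q'\le\gamma\le q$ and $1<r<\infty$. If $t\ge1$ and $f,F\in L^q_\unif$, then the solution of \eqref{res} satisfies
\[
\|\nabla u\|_{S_t^{r,\gamma}}+t^{-1}\|u\|_{S_t^{r,\gamma}}\le C\big\{\|f\|_{S_t^{r,\gamma}}+t\|F\|_{S_t^{r,\gamma}}\big\}.
\]
\end{thm}

\begin{proof}
Put $U=|\nabla u|+t^{-1}|u|$ and $G=|f|+t|F|$. We first show that
\begin{equation}\label{glob}
\|M_\gamma U\|_{L^r(\R^d)}\le C\|M_\gamma G\|_{L^r(\R^d)}
\end{equation}
for bounded data with compact support. For such data $M_2U$ decays exponentially, by the weighted energy estimate, so $[U]_R<\infty$.

\emph{Step 1: $\gamma=2$.} Let $\delta\in(0,1)$. By \eqref{qual} there is $R\ge1$ with $\delta_2^*(R)\le\delta$. Assume that $t\ge R/\delta$, and let $H=F-t^{-2}u$, so that $R|H|\le G+\delta U$. We have $\|\nabla\chi_R^*\|_{S_R^2}\le C$ and $\|E_R\|_{S_R^2}\le C\delta$. Lemma \ref{flux} and the Cauchy--Schwarz inequality on balls of radius $R$ yield
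\[
\|\Pi_RD\|_{L^r}+t\|\Pi_RF\|_{L^r}\le C\big\{[G]_R+\delta[U]_R\big\}.
\]
Since $(\cL_0+t^{-2})\Pi_Ru=\Pi_RF+\dv\Pi_RD$, Mikhlin's theorem gives the same bound for $\|\Pi_R\nabla u\|_{L^r}+t^{-1}\|\Pi_Ru\|_{L^r}$. Also $t^{-1}[u-\Pi_Ru]_R\le C\delta[U]_R$ by \eqref{moll}. Lemma \ref{cacc} and \eqref{bern} now give
\[
[U]_R\le C\big\{[G]_R+\delta[U]_R\big\},\qquad C=C(d,m,\mu,r).
\]
Fix $\delta$ so that the last term can be absorbed. This fixes $R$, and \eqref{glob} follows.

If $1\le t<R/\delta$, we test \eqref{res} with $u$ times the square of a cut-off function at scale $R'$. This gives $[U]_{R'}\le C\{[G]_{R'}+(t/R')[U]_{R'}\}$, and we take $R'=2CR/\delta$.

\emph{Step 2: general $\gamma$.} By \eqref{adm} and Poincar\'e's inequality,
\begin{equation}\label{loc}
M_qU(x)\le C\big\{\|U\|_{L^2(B(x,2))}+\|G\|_{L^q(B(x,2))}\big\}.
\end{equation}
So \eqref{glob} holds with $\gamma=q$, for all $r\in(1,\infty)$, and for both $A$ and $A^*$. The norm $\|M_\gamma g\|_{L^r}$ is equivalent to that of $\ell^r(\Z^d;L^\gamma([0,1]^d))$. Up to signs, the adjoint of the map $(f,tF)\mapsto(\nabla u,t^{-1}u)$ is the corresponding map for $A^*$. Duality gives $\gamma=q'$, and interpolation gives $q'\le\gamma\le q$. By density, \eqref{glob} extends to compactly supported data in $L^q$.

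\emph{Step 3: localization.} Let $f,F\in L^q_\unif$. Then $U\in L^q_\unif$ by \eqref{loc}. For $N\ge1$, let $\eta$ be a cut-off function that equals $1$ on $B(x,2Nt)$, is supported in $B(x,3Nt)$, and satisfies $|\nabla\eta|\le C/(Nt)$. Then $\eta u$ solves \eqref{res} with data
\[
\tilde f=\eta f-A(u\otimes\nabla\eta),\qquad\tilde F=\eta F-(A\nabla u+f)\nabla\eta .
\]
These satisfy $|\tilde f|+t|\tilde F|\le C(G+N^{-1}U)1_{B(x,3Nt)}$. Apply \eqref{glob} and take the supremum over $x$ to get
\[
\|U\|_{S_{Nt}^{r,\gamma}}\le C\|G\|_{S_{Nt}^{r,\gamma}}+CN^{-1}\|U\|_{S_{Nt}^{r,\gamma}} .
\]
It remains to fix $N$ large and use \eqref{scales}.
\end{proof}

\begin{thm}\label{Lip}
For $T\ge1$ we have $\|\nabla\chi_T\|_{S_1^2}\le C\exp\big(C\sum_{j=0}^n\delta_2^*(t_j)\big)$.
\end{thm}

\begin{proof}
By \eqref{energy} we may assume that $n\ge2$. The function $u=ex+\chi_T$ satisfies \eqref{gen} with $f=0$ and $H=-T^{-2}\chi_T$. By \eqref{qual}, $\|H\|_{S_1^2}\le C/T$. Let $m_j=\|\Pi_{t_j}\nabla u\|_\infty$. Then $m_n\le C$ by \eqref{energy}, and Lemma \ref{cacc} with $r=\infty$ gives
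\begin{equation}\label{mj}
\|\nabla u\|_{S^2_{t_j}}\le C(m_j+t_j/T).
\end{equation}
Let $1\le j<n$. By \eqref{D},
\[
(\Pi_{t_j}-\Pi_{t_{j+1}})\nabla u=\nabla\cL_0^{-1}(\Pi_{t_j}-\Pi_{t_{j+1}})\big(\Pi_{t_{j-1}}H+\dv\Pi_{t_{j-1}}D\big).
\]
The symbol of $\Pi_{t_j}-\Pi_{t_{j+1}}$ is smooth and supported where $|\xi|\simeq1/t_j$. By scaling, the right side is bounded by $C\{t_j\|\Pi_{t_{j-1}}H\|_\infty+\|\Pi_{t_{j-1}}D\|_\infty\}$. Lemma \ref{flux}, \eqref{E} and \eqref{mj} at index $j+1$ now give
\[
m_j\le\big(1+C\delta_2^*(t_{j-1})\big)m_{j+1}+Ct_j/T .
\]
Iterate this down to $j=1$, use $\sum_{j\le n}t_j\le2T$, and apply \eqref{mj}.
\end{proof}

\section{Estimates of approximate correctors, part I}

In this section we bound $X_q(T)$ by the low frequencies of $\chi_t$ and $b_t$, $t\le T$. The modulus plays no role yet.

\begin{thm}\label{red}
Let $q$ be admissible. There are $N\ge2$ and $C$, depending only on $A$ and $q$, with the following property. If
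\begin{equation}\label{theta}
\vartheta(t)=t^{-1}\osc(\Pi_{t/N}\chi_t)+\osc(\Pi_{t/N}b_t),\qquad
\Lambda(T)=1+\sum_{j=0}^nt_j\vartheta(t_j),
\end{equation}
then for all $T\ge1$,
\begin{equation}\label{redest}
X_q(T)+\sum_{j=1}^n\|\chi_{t_j}-\chi_{t_{j-1}}\|_{S_1^q}\le C\Lambda(T).
\end{equation}
\end{thm}

\begin{proof}
The mean of $\chi_t=t^2\dv b_t$ is zero. Hence
\begin{equation}\label{low}
t^{-1}\|\Pi_R\chi_t\|_\infty+\osc(\Pi_Rb_t)\le C\vartheta(t)\qquad\text{for }R\ge2t/N .
\end{equation}
By \eqref{energy} and \eqref{loc}, $\chi_t$ and $\nabla\chi_t$ are bounded in $S_1^q$ as long as $t$ stays bounded.

\emph{Step 1: the corrector.} Put
\[
w_j=\chi_{t_j}-\chi_{t_{j-1}},\quad a_j=\|w_j\|_{S_1^q}\quad(j\ge1),\qquad
v_j=w_j-\tfrac14w_{j-1}\quad(j\ge2),
\]
and let $v_1=w_1$, $a_0=1$. For $j\ge2$ we have $v_j=\chi_{t_j}-\frac54\chi_{t_{j-1}}+\frac14\chi_{t_{j-2}}$, and \eqref{corr} gives $\cL v_j=-t_j^{-2}(\chi_{t_j}-5\chi_{t_{j-1}}+4\chi_{t_{j-2}})$. Therefore
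\[
\cL v_j+t_j^{-2}v_j=\tfrac{15}4\,t_j^{-2}w_{j-1}.
\]
Theorem \ref{CZ} with $\gamma=q$ and $r=\max(q,2d)$ yields $t_j\|\nabla v_j\|_{S_{t_j}^{r,q}}\le Ca_{j-1}$. This bound also holds for $j=1$. By \eqref{scales},
\begin{equation}\label{v}
t_i\|\nabla v_j\|_{S^q_{t_i}}\le Ca_{j-1}
\begin{cases}2^{(i-j)/2},&0\le i\le j,\\ 2^{i-j},&i\ge j.\end{cases}
\end{equation}
By \eqref{moll},
\[
\|(\Pi_R-\Pi_{2R})g\|_\infty=\|\Pi_{R/2}(\Pi_R-\Pi_{2R})g\|_\infty\le CR\|\nabla g\|_{S_R^1}.
\]
Telescoping, we obtain for $0\le i\le j$,
\[
\|v_j-\Pi_{t_i}v_j\|_{S_1^q}\le C\sum_{l=0}^it_l\|\nabla v_j\|_{S^q_{t_l}}\le C_1\,2^{(i-j)/2}a_{j-1}.
\]
Choose an integer $\nu\ge2$ with $C_12^{-\nu/2}\le1/4$, and let $N=2^{\nu+1}$. For $j\ge\nu$ we take $i=j-\nu$ and estimate $\Pi_{t_i}v_j$ by \eqref{low}. Since $w_j=\frac14w_{j-1}+v_j$, this gives
\[
a_j\le\tfrac12a_{j-1}+C\sum_{l=j-2}^jt_l\vartheta(t_l).
\]
For $j<\nu$ we have $a_j\le C$. Summing over $j$, we find
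\begin{equation}\label{sum}
\sum_{j=0}^na_j\le C\Lambda(T),\qquad\text{and so}\qquad\|\chi_T\|_{S_1^q}\le C\Lambda(T).
\end{equation}

\emph{Step 2: the dual corrector.} For $0\le i\le n$,
\[
\chi_T-\chi_{t_i}=\sum_{j=i+1}^n\sum_{l=1}^j4^{l-j}v_l .
\]
The total coefficient of $v_l$ is at most $2\min(1,4^{l-i})$. Thus \eqref{v} gives
\[
t_i\|b_T-b_{t_i}\|_{S^q_{t_i}}\le Ct_i\|\nabla(\chi_T-\chi_{t_i})\|_{S^q_{t_i}}\le C\sum_{l=1}^n2^{-|i-l|/2}a_{l-1}.
\]
Let $\tilde b=b_T-\ag{b_T}$. By \eqref{low},
\[
\|\Pi_{t_i}\tilde b\|_\infty\le\osc(\Pi_{t_i}b_T)\le C\vartheta(t_i)+C\|b_T-b_{t_i}\|_{S^q_{t_i}} .
\]
The last two displays and \eqref{sum} imply
\begin{equation}\label{b}
\|\tilde b\|_{S_1^q}+\sum_{i=0}^nt_i\|\Pi_{t_i}\tilde b\|_\infty\le C\Lambda(T),
\end{equation}
where the first term is estimated by taking $i=0$.

Let $\mathcal K=(\nabla,T^{-1})(-\Delta+T^{-2})^{-1}$. Then
\[
(\nabla\phi_T,T^{-1}\phi_T)=\mathcal K\Pi_{2T}\Pi_T\tilde b+\sum_{i=-\infty}^n\mathcal K(\Pi_{t_i}-\Pi_{t_{i+1}})\Pi_{t_{i-1}}\tilde b .
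\]
The kernels of $\mathcal K\Pi_{2T}$ and $\mathcal K(\Pi_{t_i}-\Pi_{t_{i+1}})$ have $L^1$ norms at most $CT$ and $Ct_i$, respectively. The terms with $i\le0$ add up to at most $C\|\tilde b\|_{S_1^q}$ in $S_1^q$. The others are controlled by the sum in \eqref{b}. Hence $\|\nabla\phi_T\|_{S_1^q}+T^{-1}\|\phi_T\|_{S_1^q}\le C\Lambda(T)$.

\emph{Step 3: the distance to $\psi$.} Let $z$ be an $\R^m$-valued trigonometric polynomial. We use the orthogonality of $A(e+\psi)$ to $V^2_{\rm pot}$, the evenness of $\zeta$, and $\dv b_T=T^{-2}\chi_T$. They give
\[
\ag{A(\nabla\chi_T-\psi)\cdot\nabla z}=\ag{\tilde b\cdot\nabla z}
=\ag{\Pi_T\tilde b\cdot\nabla z}-T^{-2}\ag{\chi_T\cdot(z-\Pi_Tz)}.
\]
By \eqref{moll}, \eqref{sum} and \eqref{b}, the right side is at most $CT^{-1}\Lambda(T)\|\nabla z\|_{B^2}$. Let $\nabla z\to\nabla\chi_T-\psi$ in $B^2$. Ellipticity gives $T\|\nabla\chi_T-\psi\|_{B^2}\le C\Lambda(T)$.
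\end{proof}

\section{Estimates of approximate correctors, part II}

We now estimate $\vartheta(t)$ and prove Theorems \ref{T1} and \ref{T2}. Fix $t\ge1$ and let $V=e+\nabla\chi_t$. We iterate the product rule
\[
\Delta_{yz}(AV)=A(\cdot+z)\Delta_{yz}V+(\Delta_{yz}A)V(\cdot+y).
\]
For nonempty $Q\subset P$ this gives
\begin{equation}\label{diff}
\Delta_Qb_t=A_Q\nabla\Delta_Q\chi_t+f_Q,\qquad
-\dv(A_Q\nabla\Delta_Q\chi_t)+t^{-2}\Delta_Q\chi_t=\dv f_Q .
\end{equation}
Here $A_Q$ is a translate of $A$. The field $f_Q$ is a sum, over nonempty $Q'\subset Q$, of a translate of $\Delta_{Q'}A$ applied to a translate of $\Delta_{Q\setminus Q'}V$.

\begin{lem}\label{difflem}
Let $q$ be admissible, $p=q/(q-2)$ and $1<s<\infty$. Then
\[
\big\||\nabla\Delta_P\chi_t|+t^{-1}|\Delta_P\chi_t|+|f_P|\big\|_{S_t^{1,q'}}\le C\,\cN_P^{s,p}(t).
\]
\end{lem}

\begin{proof}
Choose $r_0<\infty$ with $1/r_0+1/s<1$, and define
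\begin{equation}\label{exps}
\frac1{r_j}=\frac1{r_0}+\frac j{ks},\qquad\frac1{\gamma_j}=\frac1q+\frac j{kp}\qquad(0\le j\le k).
\end{equation}
Then $1<r_j<\infty$ and $q'=\gamma_k\le\gamma_j\le\gamma_0=q$. Write $\|\cdot\|_{(j)}$ for the norm of $S_t^{r_j,\gamma_j}$. We claim that $\|\Delta_QV\|_{(|Q|)}\le C\cN_Q^{s,p}(t)$ for all $Q\subset P$.

For $Q=\emptyset$ this is Theorem \ref{CZ} with $f=Ae$. Let $|Q|=j\ge1$, and assume the claim for smaller sets. By \eqref{exps} and H\"older's inequality,
\begin{equation}\label{fQ}
\|f_Q\|_{(j)}\le C\sum_{\emptyset\ne Q'\subset Q}\|\Delta_{Q'}A\|_{S_t^{ks/|Q'|,\,kp/|Q'|}}\,\|\Delta_{Q\setminus Q'}V\|_{(j-|Q'|)}\le C\cN_Q^{s,p}(t).
\end{equation}
Since $f_Q\in L^q_\unif$, Theorem \ref{CZ} applies to \eqref{diff}. It gives the same bound for $\|\nabla\Delta_Q\chi_t\|_{(j)}+t^{-1}\|\Delta_Q\chi_t\|_{(j)}$. This proves the claim, and the case $Q=P$ gives the lemma.
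\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Write $\rho=\rho_k^{s,p}$ and $\Theta=\Theta_k^{s,p}$. Let $N$ be as in Theorem \ref{red} and put $c_1=c_0/N$. Suppose that $t\ge2/c_1$. By \eqref{moll}, \eqref{diff}, Lemma \ref{difflem} and \eqref{scales},
\[
t^{-1}\|\Delta_P\Pi_{t/N}\chi_t\|_\infty+\|\Delta_P\Pi_{t/N}b_t\|_\infty\le C\cN_P^{s,p}(t)\le C\cN_P^{s,p}(c_1t)
\]
for every choice of the points $y_i,z_i$. Lemma \ref{erg} gives $\vartheta(t)\le C\rho(c_1t)$. By \eqref{prop},
\begin{equation}\label{dyad}
t\rho(c_1t)\le C\int_{c_1t/2}^{c_1t}\rho(\tau)\,d\tau .
\end{equation}
For $t=t_j\le T$ these intervals do not overlap and lie in $[1,T]$. For $t<2/c_1$ we have $\vartheta(t)\le C$ by \eqref{energy}. Hence $\Lambda(T)\le C\Theta(T)$, and \eqref{main} follows from Theorem \ref{red}.

Applying \eqref{main} to $A^*$, we get
\[
\sum_{j=0}^n\delta_2^*(t_j)\le C\sum_{j=0}^n\frac{\Theta(t_j)}{t_j}\le C+C\int_1^T\rho(t)\,\frac{dt}t .
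\]
Now \eqref{grad} follows from Theorem \ref{Lip}.
\end{proof}

When $s=1$, the last step of the induction would require Theorem \ref{CZ} with $r=1$. We use Lemma \ref{flux} in its place, and control the resulting error by the case $s=3/2$.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Write $\rho=\rho_k^{1,p}$ and $\cN=\cN_P^{1,p}(t)$. In the H\"older case put $q=\infty$.

Given $s>1$, let $(p_1,q_1)=(p,q)$ if $q<\infty$, and $(p_1,q_1)=(s,2s')$ if $q=\infty$. Then $q_1$ is admissible and $p_1=q_1/(q_1-2)\le sp$. By \eqref{prop},
\begin{equation}\label{interp}
\cN_P^{s,p_1}(t)\le C\cN^{1/s},\qquad\rho_k^{s,p_1}\le C\rho^{1/s}.
\end{equation}
With $s=1/\alpha$, estimate \eqref{grad} for $A$ and $A^*$ shows that \eqref{dini} implies \eqref{lip}.

Now assume \eqref{lip}. By \eqref{adm}, or by Schauder estimates if $q=\infty$,
\begin{equation}\label{lipq}
\|\nabla\chi_t\|_{S_1^q}+\|\nabla\chi_t^*\|_{S_1^q}\le C\qquad(t\ge1).
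\end{equation}
Repeat the induction in Lemma \ref{difflem} with $s=1$ and $r_0=\infty$. The case $Q=\emptyset$ is \eqref{lipq}. For $1\le j<k$ we have $1<r_j<\infty$ and $q'<\gamma_j<q$, so Theorem \ref{CZ} still applies. For $j=k$ we keep only \eqref{fQ}, which reads
\begin{equation}\label{fP}
\|f_P\|_{S_t^{1,q'}}\le C\cN .
\end{equation}

From here on let $q_1$ correspond to $s=3/2$. Let $N$ be given by Theorem \ref{red} for $q_1$, and let $c_1=c_0/N$. Suppose that $t\ge2/c_1$, and put $R=t/(2N)\ge1$. Apply Lemma \ref{flux} to the matrix $A_P$ with $u=\Delta_P\chi_t$, $f=f_P$ and $H=-t^{-2}u$. We estimate the first term in that lemma by \eqref{lipq} and \eqref{fP}. We estimate the second by \eqref{E}, Lemma \ref{difflem} and \eqref{interp}. The result is
\[
\|\Pi_RD\|_\infty\le C\big\{\cN+\delta_{q_1}^*(R)\,\cN^{2/3}\big\}\le C\big\{\cN+\delta_{q_1}^*(R)^3\big\}.
\]
We have $(\cL_0+t^{-2})u=\dv D$ and $\Delta_Pb_t=\widehat A\nabla u+D$. The operator $(\nabla,t^{-1})(\cL_0+t^{-2})^{-1}\dv\Pi_{t/N}$ has a smooth compactly supported symbol, and by scaling the $L^1$ norm of its kernel is independent of $t$. Since $\Pi_{t/N}=\Pi_{t/N}\Pi_R$, it follows that
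\[
t^{-1}\|\Delta_P\Pi_{t/N}\chi_t\|_\infty+\|\Delta_P\Pi_{t/N}b_t\|_\infty\le C\|\Pi_RD\|_\infty .
\]
Lemma \ref{erg} now gives
\[
\vartheta(t)\le C\rho(c_1t)+C\,\delta_{q_1}^*\big(t/(2N)\big)^3 .
\]
The first term is summed by \eqref{dyad}. For the second, set $\rho=1$ on $(0,1)$. By Theorem \ref{T1} and \eqref{interp},
\[
\delta_{q_1}^*\big(t/(2N)\big)\le\frac C\tau\int_0^\tau\rho^{2/3}\qquad\text{for }t/2\le\tau\le t .
\]
Hardy's inequality in $L^3$ and the boundedness of $\rho$ then give
\[
\sum_{2/c_1\le t_j\le T}t_j\,\delta_{q_1}^*\big(t_j/(2N)\big)^3
\le C\int_0^T\Big(\frac1\tau\int_0^\tau\rho^{2/3}\Big)^3d\tau
\le C\int_0^T\rho^2\le C\,\Theta_k^{1,p}(T).
\]
Thus $\Lambda(T)\le C\Theta_k^{1,p}(T)$, and Theorem \ref{red} finishes the proof.
\end{proof}

\section{Convergence rates}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
The hypotheses are unchanged when $A$ is replaced by $A^*$. By Theorems \ref{T1} and \ref{T2}, $\delta_2(T)+\delta_2^*(T)\le CT^{-1}\Theta_k^{s,p}(T)$. Since $\Theta_k^{s,p}\ge1$, estimate \eqref{rate} follows from \eqref{SZrate}.

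If $\rho_k^{1,p}$ is integrable, then $\rho_k^{1,p}(t)\le C/t$ by \eqref{prop}. So \eqref{dini} holds, and the rate is $O(\e)$. The proof of Theorem \ref{T2} shows that $\Lambda(2^n)$ is bounded. By \eqref{redest}, $\chi_{2^n}$ converges in $S_1^2$. By Caccioppoli's inequality on unit balls, so does $\nabla\chi_{2^n}$. The limits belong to $APW^2(\R^d)$, and we may pass to the limit in \eqref{corr}.
\end{proof}

\section{Sharpness of the estimates}

In this section we prove Theorem \ref{T4} and Corollary \ref{C5}. Parts (i) and (ii) come from perturbing a periodic medium where the gradient of its corrector is large.

Let $A_0=A_0^*$ satisfy \eqref{ell} and be $L\Z^d$-periodic, with $L\ge1$. Let $e_i^\beta=\nabla(x_ie^\beta)$, where $(e^\beta)$ is the standard basis of $\R^m$. Let $\chi_i^{0,\beta}$ be the periodic correctors with mean zero, and put $V_i^\beta=e_i^\beta+\nabla\chi_i^{0,\beta}$. We have $A_0V_i^\beta=\widehat A_0e_i^\beta+\dv\sigma_i^\beta$, where the flux corrector $\sigma_i^\beta$ is periodic and skew-symmetric in its two spatial indices. By scaling, the $L^2$ averages of $V_i^\beta$, $L^{-1}\chi_i^{0,\beta}$ and $L^{-1}\sigma_i^\beta$ over a period cell are at most $C(d,m,\mu)$.

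\begin{lem}\label{lower}
There are $\tau_0\in(0,\mu/2)$ and $c>0$, depending only on $d$, $m$ and $\mu$, with the following property. Let $Z=Z^*$ be $L\Z^d$-periodic with $0\le Z\le I$. Let
\[
\kappa=\max_{i,\beta}\ag{ZV_i^\beta\cdot V_i^\beta}
\]
be attained at $(j,\beta)$. Let $T\ge L$ and $0<\tau\le\tau_0$. If an elliptic matrix $A$ equals $A_0-\tau Z1_{\{x_j>x_{0,j}\}}$ in $B(x_0,4T)$, then its approximate correctors satisfy
\[
\|\chi_T\|_{S_1^2}+L\ge c\,\tau\kappa\,T .
\]
\end{lem}

\begin{proof}
Constants in this proof depend only on $d$, $m$ and $\mu$. Take $x_0=0$ and $e=e_j^\beta$, and drop the index $\beta$ from the periodic correctors. Put
\[
Z'=\tau Z1_{\{x_j>0\}},\qquad\eta=T^{-1}\big(\|\chi_T\|_{S_1^2}+L\big).
\]
Since $\kappa\le C$, we may assume that $\eta\le1$. The function $w=\chi_T-\chi_j^0$ satisfies
\begin{equation}\label{w}
-\dv(A\nabla w)=-T^{-2}\chi_T-\dv(Z'V_j)\quad\text{in }B(0,4T).
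\end{equation}
On this ball the $L^2$ average of $w$ is at most $C\eta T$. That of each $Z'V_i$ is at most $C\tau\kappa^{1/2}$, because $|Z\xi|^2\le Z\xi\cdot\xi$. By Caccioppoli's inequality,
\begin{equation}\label{dw}
\Big(\fint_{B(0,2T)}|\nabla w|^2\Big)^{1/2}\le C(\eta+\tau\kappa^{1/2})\le C .
\end{equation}

Fix $\varphi_0\in C_0^\infty(B(0,2))$ with $\int_{x_j>0}\partial_j\varphi_0=1$. Note that $\int_{x_j>0}\partial_i\varphi_0=0$ for $i\ne j$. Let $\varphi=T\varphi_0(\cdot/T)$ and $\tilde\varphi=\varphi e^\beta+\sum_i\chi_i^0\,\partial_i\varphi$. Then $\nabla\tilde\varphi$ differs from $\sum_iV_i\partial_i\varphi$ by a term whose $L^2$ average is at most $CL/T\le C\eta$. Testing \eqref{w} with $\tilde\varphi$ gives
\[
\sum_i\int\nabla w\cdot A_0V_i\,\partial_i\varphi
=\sum_i\int Z'V_j\cdot V_i\,\partial_i\varphi+\sum_i\int\nabla w\cdot Z'V_i\,\partial_i\varphi+O(\eta T^d).
\]
On the left we insert $A_0V_i=\widehat A_0e_i^\beta+\dv\sigma_i$ and integrate by parts, using the skew-symmetry of $\sigma_i$. The left side is then at most $C\int(|w|+|\sigma||\nabla w|)|\nabla^2\varphi|\le C\eta T^d$. By periodicity, the first sum on the right equals $\tau\kappa T^d+O(LT^{d-1})$. By \eqref{dw}, the second is at most $CT^d\tau\kappa^{1/2}(\eta+\tau\kappa^{1/2})$ in absolute value. Hence $\tau\kappa\le C\eta+C\tau^2\kappa$, and the lemma follows if $\tau_0$ is small.
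\end{proof}

By \eqref{prop}, it is enough to prove Theorem \ref{T4} for $k=1$. If $A_0$ is $L\Z^d$-periodic, we may choose $z$ with $y-z\in L\Z^d$ in \eqref{rho}. This gives
\begin{equation}\label{close}
\rho_1^{s,p}(t)\le2\|A-A_0\|_{S_t^{s,p}}\qquad\text{for }t\ge\max(1,\sqrt d\,L/2).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T4}(i)]
Let $Z_0$ be a symmetric periodic matrix with $0\le Z_0\le I$ such that, for some $(i,\beta)$, the function $Z_0V_i^\beta\cdot V_i^\beta$ is not in $L^{p'}([0,1]^d)$. Since $p'=q/2$, the hypothesis allows $Z_0=I$. By the converse of H\"older's inequality, there are bounded periodic functions $g_n\ge0$ with
\[
\ag{g_nZ_0V_i^\beta\cdot V_i^\beta}\ge n\epsilon_n,\qquad\epsilon_n=\|g_n\|_{L^p([0,1]^d)}>0 .
\]
After multiplying by constants, we may assume that $g_n\le1$ and $\epsilon_{n+1}\le\epsilon_n/2$. Choose $T_n\ge1$ inductively so large that
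\[
1+\sum_{l<n}\int_1^{T_n}\min(1,T_l/t)^{d/s}\,dt\le\epsilon_nT_n .
\]
Take disjoint balls $B(x_n,4T_n)$ and any $\tau\in(0,\tau_0]$. In the $n$th ball define $A$ as in Lemma \ref{lower}, with $Z=g_nZ_0$. Elsewhere let $A=A_0$. Then
\[
\|A-A_0\|_{S_t^{s,p}}\le C\sum_l\epsilon_l\min(1,T_l/t)^{d/s}\to0\qquad\text{as }t\to\infty .
\]
Since $A-A_0$ is bounded, $\|A-A_0\|_{W^2}=0$, and so $A\in APW^2(\R^d)$. By \eqref{close}, $\Theta_1^{s,p}(T_n)\le C\epsilon_nT_n$. Lemma \ref{lower} gives $\|\chi_{T_n}\|_{S_1^2}+1\ge c\tau n\epsilon_nT_n$. This proves \eqref{fail}.
\end{proof}

For part (ii) we identify $\R^2$ with $\mathbb C$ and use classical facts about quasiconformal maps \cite{AIM}. If $\Phi$ is a $K$-quasiconformal homeomorphism of $\mathbb C$, then
\[
A_\Phi=\det(D\Phi)\,(D\Phi^{\mathsf T}D\Phi)^{-1}
\]
is symmetric, has determinant one, and satisfies $K^{-1}\le A_\Phi\le K$. It equals $I$ where $\Phi$ is conformal, and both components of $\Phi$ solve $\dv(A_\Phi\nabla u)=0$. Conversely, every measurable symmetric field with determinant one and these bounds is of the form $A_\Phi$. The map $\Phi$ is unique up to composition on the left with a complex affine map. Finally, $\Phi$ is quasisymmetric, with constants depending only on $K$. In the polar frame $e_r,e_\theta$, let
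\[
A_{\rm rad}=K\,e_r\otimes e_r+K^{-1}e_\theta\otimes e_\theta .
\]

The idea is the following. If the gradient has already been amplified by $2^n$ on some discs, then a perturbation on those discs has $4^n$ times its usual effect. The next doubling therefore adds only about $4^{-n}$ to the Dini integral. For a positive integer $J$, define
\[
L_1=4,\qquad L_{n+1}=2^{J4^{-n}L_n^2}L_n,\qquad\Gamma_n=L_n\Z^2,\qquad\cD_n=\Gamma_n+B(0,1).
\]
Each $L_n$ is a power of $2$, with $L_n\ge4^n$ and $L_{n+1}\ge2^{L_n}L_n$.

\begin{lem}\label{qc}
If $J=J(K)$ is large enough, there are $K$-quasiconformal maps $\Phi_n$ such that:
\begin{enumerate}
\item[(a)] $\Phi_n(0)=0$, and $\Phi_n(z+a)=\Phi_n(z)+a$ for $a\in\Gamma_n$;
\item[(b)] $\Phi_n$ is conformal in $\cD_n$, and $|\Phi_n'(0)|\ge2^{n-1}$;
\item[(c)] $A_{\Phi_{n+1}}=A_{\Phi_n}$ outside the discs $B(a,1)$ with $a\in\Gamma_n$ and $0<\dist(a,\Gamma_{n+1})\le L_{n+1}/4$.
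\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_1(z)=z$, and suppose that $\Phi_n$ has been constructed. By Koebe's theorem,
\begin{equation}\label{koebe}
B(a,2^{n-3})\subset\Phi_n(B(a,1))\qquad(a\in\Gamma_n).
\end{equation}
Let $O$ be the union of the discs $B(a,2^{n-3})$ with $a\in\Gamma_n$ and $0<|a|\le L_{n+1}/4$. It lies in the annulus $\mathcal R=\{r<|z|<R\}$, where $r=L_n/2$ and $R=L_{n+1}/2$.

Let $\Psi$ be the quasiconformal map fixing $0$ and $L_{n+1}$ for which $A_\Psi$ is $\Gamma_{n+1}$-periodic, equals $A_{\rm rad}$ in $O$, and equals $I$ outside $O+\Gamma_{n+1}$. This field is invariant under $z\mapsto z+L_{n+1}$ and $z\mapsto iz$. By uniqueness, $\Psi$ conjugates each of these maps to a complex affine map. The first conjugate has no fixed point, so it is the translation by $L_{n+1}$. The second fixes $0$ and has order four, and it is $z\mapsto iz$ because $\Psi$ preserves orientation. Hence $\Psi(z+a)=\Psi(z)+a$ for all $a\in\Gamma_{n+1}$.

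We estimate $\Psi'(0)$ by the length-area method; compare \cite{RW}. Let $r'=\min_{|z|=r}|\Psi|$ and $u=\log|\Psi|$. By quasisymmetry, $|\Psi|\simeq r'$ on $|z|=r$ and $|\Psi|\simeq R$ on $|z|=R$. With constants depending only on $K$, we obtain
\begin{gather*}
\int_{\mathcal R}\nabla u\cdot\frac x{|x|^2}\,dx\ge2\pi\log\frac R{r'}-C,\\
\int_{\mathcal R}A_\Psi\nabla u\cdot\nabla u\,dx=\int_{\Psi(\mathcal R)}\frac{dy}{|y|^2}\le2\pi\log\frac R{r'}+C .
\end{gather*}
Integrate $2\xi\cdot\xi'\le A_\Psi\xi\cdot\xi+A_\Psi^{-1}\xi'\cdot\xi'$ over $\mathcal R$, with $\xi=\nabla u$ and $\xi'=x/|x|^2$. The last term has integral $2\pi\log(R/r)-(1-K^{-1})\int_O|x|^{-2}dx$. Therefore
\[
2\pi\log\frac{r'}r\ge(1-K^{-1})\int_O\frac{dx}{|x|^2}-C
\ge c\,4^nL_n^{-2}\log\frac{L_{n+1}}{L_n}-C\ge cJ-C .
\]
The map $\Psi^{-1}:B(0,r')\to B(0,r)$ is holomorphic. By Schwarz's lemma, $|\Psi'(0)|\ge r'/r\ge2$ if $J$ is large.

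Set $\Phi_{n+1}=\Psi\circ\Phi_n$. By \eqref{koebe}, $\Phi_n^{-1}(O+\Gamma_{n+1})$ is contained in the discs listed in (c). The map $\Phi_n$ is conformal on these discs, and they do not meet $\cD_{n+1}$. So $\Phi_{n+1}$ is $K$-quasiconformal and has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
Let $A_n=A_{\Phi_n}$. This matrix is $\Gamma_n$-periodic. Up to constants, its correctors are the components of $\Phi_n(z)-z$. Hence, for $i=1,2$ and $a\in\Gamma_n$,
\begin{equation}\label{amp}
\int_{B(a,1)}|V_i|^2=\int_{B(0,1)}|\Phi_n'|^2\ge\pi4^{n-1}.
\end{equation}
By (c), $A_n$ converges a.e.\ to a matrix $A_\infty$ that equals $A_n$ outside $\cD_n$.

Let $T_n=L_n^3$, $x_n=(L_{n+1}/2,0)$ and $B_n=B(x_n,4T_n)$. There is $n_0$ such that the balls $B_n$, $n\ge n_0$, are disjoint and satisfy $\dist(B_n,\Gamma_{n+1})>L_{n+1}/4+1$. Then $A_\infty=A_n$ in $B_n$. Let $B_n^+$ be the right half of $B_n$, let $\tau=\min(\tau_0,1-K^{-1})$, and define
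\[
A=A_\infty-\tau\sum_{n\ge n_0}1_{\cD_n\cap B_n^+}\,I .
\]
Since $A_n=I$ in $\cD_n$, we have $K^{-1}\le A\le K$.

The matrix $A$ equals $A_n$ outside $\cD_n\cup\bigcup_{l<n}B_l$. Thus $\|A-A_n\|_{W^2}\le C/L_n$, so $A\in APW^2(\R^2)$. By \eqref{close},
\[
\rho_1^{1,\infty}(t)\le C\big(L_n^{-2}+T_{n-1}^2t^{-2}\big)\qquad(t\ge L_n,\ n>n_0).
\]
It follows that
\[
\int_{L_n}^{L_{n+1}}\rho_1^{1,\infty}(t)\,\frac{dt}t\le C\big(4^{-n}+T_{n-1}^2L_n^{-2}\big),
\qquad\Theta_1^{1,\infty}(T_n)\le CL_n .
\]
The first bound is summable in $n$, which gives the Dini condition. Lemma \ref{lower} with $A_0=A_n$ and $Z=1_{\cD_n}I$, together with \eqref{amp}, gives
\[
\|\chi_{T_n}\|_{S_1^2}+L_n\ge c\,4^nL_n^{-2}T_n=c\,4^nL_n .
\]
This proves \eqref{fail}.

It remains to show that the gradients are unbounded. Let $T=L_n^2$, and let $B'$ be a ball of radius $T_n$ whose double lies in the left half of $B_n$. In $2B'$ we have $A=A_n$. Take $e=e_1$, and let $\chi^0$ be the corresponding periodic corrector of $A_n$. Then $w=\chi_T-\chi^0$ solves $\cL w+T^{-2}w=-T^{-2}\chi^0$ in $2B'$. The local energy estimate and \eqref{energy} give
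\[
\fint_{B'}|\nabla w|^2\le\frac C{T_n^2}\fint_{2B'}|w|^2+\frac C{T^2}\fint_{2B'}|\chi^0|^2\le CL_n^{-2}.
\]
The ball $B'$ contains at least $c|B'|L_n^{-2}$ discs of $\cD_n$. So $\int|\nabla w|^2\le C$ on one of them. By \eqref{amp}, $\|\nabla\chi_T\|_{S_1^2}\ge2^{n-1}-C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(iii)]
Let $c_j=\omega(2^j)-\omega(2^{j+1})$, and consider the even Takagi-type function
\[
g(x)=\sum_{j\ge0}c_j\dist(x,2^j\Z),\qquad x\in\R .
\]
We have $|g'|\le1/2$. The matrix $A=(1+g'(x_1))^{-1}I$ is a uniform limit of periodic matrices, so it belongs to $APW^2(\R^d)$. If $2^j\le t<2^{j+1}$, we can choose $|z|\le t$ with $y_1-z_1\in2^j\Z$. This gives $\rho_1^{\infty,\infty}(t)\le C\sum_{l>j}c_l\le C\omega(t)$.

By uniqueness, the approximate corrector for $e=e_1$ is a function $\chi$ of $x_1$ alone. Its flux $F=(1+\chi')/(1+g')$ satisfies $F'=T^{-2}\chi$. By \eqref{energy}, $\|F\|_{S_T^2}+T\|F'\|_{S_T^2}\le C$. So $F$ and $\chi'$ are bounded uniformly in $T$, and
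\[
M:=\|\chi\|_\infty\le C(1+\|\chi_T\|_{S_1^2}).
\]
On $[-T,T]$ we have $|F-F(0)|\le M/T$. Integrating $1+\chi'=F(1+g')$ gives
\[
x=F(0)\big(x+g(x)\big)+O(M)\qquad(|x|\le T).
\]
The odd and even parts yield $|1-F(0)|\,T\le CM$ and $|F(0)|\,g(x)\le CM$. Since $0\le g(x)\le T$, it follows that $g\le CM$ on $[0,T]$. Finally,
\[
CM\ge\fint_0^Tg\ge c\sum_{j\ge0}c_j\min(2^{j+1},T)\ge c\int_1^T\omega(t)\,dt .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C5}]
The condition $p>K$ means that $q=2p'<2K/(K-1)$. By Theorem \ref{T1}, sufficiency follows once such $q$ are known to be admissible. Let $\mathcal S$ be the Beurling transform and $\varkappa=(K-1)/(K+1)$. By \cite{AIS} (see also \cite[Chapter 14]{AIM}), $I-\nu\mathcal S$ is invertible on $L^q(\mathbb C)$ for $1+\varkappa<q<1+1/\varkappa=2K/(K-1)$, uniformly over $\|\nu\|_\infty\le\varkappa$.

The passage to \eqref{adm} is standard. In $B(x,2)$ write $F-\lambda u=\dv f_1$ with $\|f_1\|_{L^q}\le C\|F-\lambda u\|_{L^2}$, and then $A\nabla u+f+f_1=(\partial_2v,-\partial_1v)$. Since $|(I-A)\xi|\le\varkappa|(I+A)\xi|$, the function $w=u+iv$ satisfies $\bar\partial w=\nu\,\partial w+h$ with $|\nu|\le\varkappa$ and $|h|\le C|f+f_1|$. Subtract the mean of $w$ and multiply by a cut-off function. The invertibility just quoted and Sobolev's inequality give \eqref{adm}.

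For $s=1$ the estimate fails for every $p$, by Theorem \ref{T4}(ii). For $p\le K$ it is enough to treat $p=K$. We use a periodic version of Meyers' example \cite{Me}. Let $A_0=A_{\rm rad}$ in $B(0,1/2)$ and $A_0=I$ in the rest of $[-1/2,1/2]^2$, extended periodically. The function $x_1+\chi_1^0$ equals $(2|x|)^{1/K-1}x_1$ in the disc and $x_1$ in the rest of the cell. Indeed, both functions are solutions, and their values and normal fluxes agree on $|x|=1/2$.

Let $Z_0=e_r\otimes e_r$ in the disc and $Z_0=0$ in the rest of the cell. In the disc,
\[
Z_0V_1\cdot V_1=c\,|x|^{2/K-2}\cos^2\theta ,
\]
which is not in $L^{K'}$. The proof of Theorem \ref{T4}(i), with this $Z_0$ and $\tau\le K-K^{-1}$, gives a symmetric matrix $A$ that satisfies $K^{-1}\le A\le K$ and \eqref{fail}.
\end{proof}

\end{document}
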